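\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,shuffle}
\usepackage[margin=20truemm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\sh}{\mathbin{\shuffle}}
\newcommand{\SLs}{\mathrm{S}}
\newcommand{\tS}{\widetilde{\mathrm{S}}}
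\newcommand{\LS}{\mathrm{L}}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Li}{Li}

\title[Shifted log-sine integrals and integral structures]
{Shifted log-sine integrals and integral structures on multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann proved that Umezawa's shifted log-sine integrals with odd entries are
rational linear combinations of multiple zeta values. We extend this to
arbitrary powers of the log-sine function and show that, after an explicit
normalization, the coefficients can be chosen with denominators prime to $6$.
At the prime $3$ the result is exact: the normalized integrals with odd entries,
multiplied by divided powers of $\zeta(2)$, span the same $\ZZ_{(3)}$-module as
the multiple zeta values, and their motivic versions form a basis. It follows
that the $\ZZ_{(3)}$-algebra of motivic multiple zeta values is a shuffle
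algebra on two letters. The proof regards motivic periods as functions on an
absolute Galois group and uses a folding of lattice paths.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $k_1,\dots,k_r$ with $k_r\geq2$, the multiple zeta value
of \emph{weight} $k_1+\cdots+k_r$ and \emph{depth} $r$ is the real number
\begin{align*}
 \zeta(k_1,\dots,k_r)\coloneqq
 \sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}},
\end{align*}
where $\zeta(\varnothing)=1$. Given a subring $R\subset\QQ$, we write
$\cZ_k(R)$ for the $R$-span of these numbers in weight $k$. The motivic multiple
zeta values $\zeta^\mot(k_1,\dots,k_r)$ span a graded $R$-algebra
$\cH(R)=\bigoplus_k\cH_k(R)$, and the period map sends $\cH_k(R)$ onto
$\cZ_k(R)$. We abbreviate $\cH=\cH(\QQ)$, and $\ZZ_{(n)}$ denotes the ring of
rational numbers with denominator prime to $n$.

Over $\QQ$, the structure of this algebra is known. By a theorem of Brown
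\cite{Brown}, we have, noncanonically,
\begin{align}\label{eq:f-alphabet}
 \cH\cong\QQ[f_2]\otimes\QQ\langle f_3,f_5,f_7,\dots\rangle_{\sh},
\end{align}
and the values with entries in $\{2,3\}$ form a basis. Less is known over
smaller rings. Hirose \cite{Hirose} recently showed that the values with entries
in $\{2,3\}$ already span over $\ZZ_{(2)}$. In this work, we give an explicit
version of \eqref{eq:f-alphabet} over $\ZZ_{(3)}$.

Write $A(\theta)=\log|2\sin(\theta/2)|$. Umezawa \cite{Umezawa} defined the
\emph{shifted log-sine integrals}
\begin{align*}
 \SLs(k_1,\dots,k_r)\coloneqq
 \int_{0<\theta_1<\cdots<\theta_r<\pi/3}\prod_{j=1}^r
 \left(\theta_j-\frac\pi3\right)^{k_j-2}A(\theta_j)\,d\theta_j
 \qquad(k_1,\dots,k_r\geq2).
\end{align*}
According to his Conjectures~2 and~3, the numbers $\pi^{2m}\SLs(k_1,\dots,k_r)$
of weight $k$ with odd $k_j$ should be a basis of $\cZ_k(\QQ)$, and those with
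$r\leq d$ should suffice for the multiple zeta values of depth $d$. Bachmann
\cite{Bachmann} proved that
\begin{align}\label{eq:bachmann}
 \SLs(k_1,\dots,k_r)\in\cZ_{k_1+\cdots+k_r}(\QQ)
 \qquad\text{for odd }k_1,\dots,k_r\geq3.
\end{align}
He obtained in this way an algebra homomorphism from the right-hand side of
\eqref{eq:f-alphabet} to the algebra of multiple zeta values. His proof gives no
information on the rational coefficients, and it leaves open the image of this
homomorphism. A related family of integrals over totally real cyclotomic fields
was later studied by Cao and Furusho \cite{Cao-Furusho}.

We will see that \eqref{eq:bachmann} holds with arbitrary powers of $A$, and
that its denominators can be controlled. Set
\begin{align*}
 U(\theta)=\frac32\left(\theta-\frac\pi3\right)^2,
 \qquad V(\theta)=-2A(\theta),
\end{align*}
and define for integers $m_j,n_j\geq0$
\begin{align*}
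 \LS(m_1,\dots,m_r;n_1,\dots,n_r)\coloneqq
 \int_{0<\theta_1<\cdots<\theta_r<\pi/3}\prod_{j=1}^r
 \frac{U(\theta_j)^{m_j}}{m_j!}\frac{V(\theta_j)^{n_j}}{n_j!}
 (\pi-3\theta_j)\,d\theta_j.
\end{align*}
The $j$-th factor is a rational multiple of
$(\theta_j-\pi/3)^{2m_j+1}A(\theta_j)^{n_j}\,d\theta_j$. For odd $k_j=2m_j+3$,
we define the \emph{normalized shifted log-sine integral}
\begin{align}\label{eq:normalization}
 \tS(k_1,\dots,k_r)\coloneqq\LS(m_1,\dots,m_r;1,\dots,1)
 =\Biggl(\prod_{j=1}^r\frac{3^{m_j+1}}{2^{m_j-1}\,m_j!}\Biggr)
 \SLs(k_1,\dots,k_r).
\end{align}
The motivic versions $\LS^\mot$, $\tS^\mot$ and $\SLs^\mot$ are defined in
Section~\ref{sec:descent}. Our result can now be stated as follows.

\begin{mainthm}\leavevmode
\begin{enumerate}
\item[\rm(i)] For all $m_j,n_j\geq0$ and $k=\sum_{j=1}^r(2m_j+n_j+2)$, we have
\begin{align*}
 \LS(m_1,\dots,m_r;n_1,\dots,n_r)\in\cZ_k(\ZZ_{(6)}).
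\end{align*}
\item[\rm(ii)] The $\ZZ_{(3)}$-span of the numbers
\begin{align*}
 \frac{\zeta(2)^m}{m!}\,\tS(k_1,\dots,k_r)
 \qquad(m,r\geq0,\ k_j\geq3\text{ odd},\ 2m+k_1+\cdots+k_r=k)
\end{align*}
is equal to $\cZ_k(\ZZ_{(3)})$. Every multiple zeta value of weight $k$ and
depth $d$ lies in the $\ZZ_{(3)}$-span of those with $r\leq d$.
\item[\rm(iii)] Both statements hold motivically, and we have an isomorphism of
graded $\ZZ_{(3)}$-algebras
\begin{align*}
 \ZZ_{(3)}\Bigl[\frac{f_2^m}{m!}\Bigm|m\geq1\Bigr]\otimes
 \ZZ_{(3)}\langle f_3,f_5,f_7,\dots\rangle_{\sh}
 &\overset{\sim}{\longrightarrow}\cH(\ZZ_{(3)}),\\
 \frac{f_2^m}{m!}\otimes f_{k_1}\cdots f_{k_r}
 &\longmapsto\frac{\zeta^\mot(2)^m}{m!}\,\tS^\mot(k_1,\dots,k_r).
\end{align*}
\end{enumerate}
\end{mainthm}

Bachmann's theorem is the case $n_1=\cdots=n_r=1$ of part~(i), tensored with
$\QQ$. Over $\QQ$, the other two parts give the spanning statements conjectured
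by Umezawa and the motivic form of his basis conjecture. The linear independence
of the real numbers is therefore equivalent to the injectivity of the period map
in each weight, which remains open. Part~(iii) also determines the exact power
of $3$ in the denominator of $\SLs^\mot(k_1,\dots,k_r)$, and it becomes false
if $3$ is replaced by any other prime. We expect that part~(i) holds over $\ZZ$,
but we can only treat the primes $2$ and $3$.

In Section~\ref{sec:words}, we show that the integrals $\LS$ come from folding a
plane path along a coordinate axis. The factor $\frac32$ is chosen so that the
folding takes lattice paths to lattice paths. In Section~\ref{sec:descent}, we
prove part~(i) over $\QQ$. As in \cite{Bachmann}, the descent from level six to
level one is governed by complex conjugation. The integral statements are proved
in Section~\ref{sec:proof}, where we evaluate motivic periods on
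$\Gal(\overline\QQ/\QQ(e^{\pi i/3}))$ and compare both families with the
$\ell$-adically integral functions on this group.

Several ideas in the last step have a history. The study of the Galois action
through Magnus expansions is due to Ihara (see \cite{Ihara}). Sharifi
\cite{Sharifi} produced Galois elements of high weight by repeatedly applying an
element with nontrivial cyclotomic character, and we use the same device in a
group algebra. The cubic covering in Proposition~\ref{prop:lattice} is the one
behind the equianharmonic equation of Nakamura and Tsunogai
\cite{Nakamura-Tsunogai}. A $3$-adic argument also underlies Deligne's
$\QQ$-basis at level six \cite{Deligne}, for which Glanois \cite{Glanois}
obtained an integral statement modulo lower depth.

In Section~\ref{sec:zinbiel}, we deduce that $\cH(\ZZ_{(3)})$ is a shuffle
algebra on two letters, and we prove a level-six analogue, which answers a
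question raised in \cite{Bachmann}. Section~\ref{sec:formulas} contains examples.

\section{Words and folded paths}\label{sec:words}

Write $\xi=e^{\pi i/3}$ and denote by $\gamma$ the arc $z=e^{i\theta}$,
$0\leq\theta\leq\pi/3$. The forms
\begin{align*}
 x=\frac{dz}{z},\qquad y=\frac{2\,dz}{z-1}-\frac{dz}{z}
\end{align*}
restrict on $\gamma$ to $i\,d\theta$ and $2\,dA(\theta)$. Our $y$ is twice the
one in \cite{Bachmann}. We equip $\fH=\QQ\langle x,y\rangle$ with the shuffle
product $\sh$, while juxtaposition and powers refer to concatenation. In
particular, $x^m=x^{\sh m}/m!$. For a word $w$, let $|w|$ be its length and let
$\|w\|$ be its length with every $x$ counted twice. We use the same notation for
linear combinations of words on which these numbers are constant. In iterated
integrals, the first letter is the one nearest to the starting point. The
iterated integral $I_\gamma(w)$ along $\gamma$ then converges for
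$w\in\QQ+x\fH$.

We pair $\fH$ with the power series in noncommuting variables $X,Y$ dual to
$x,y$. Let $\Pi=\operatorname{Spec}\fH$ be the group of group-like series and
$\Pi'$ the subgroup of series without linear term. We denote by $\tau$ the
involution $(x,y)\mapsto(-x,y)$ of $\fH$, and also the dual involution of $\Pi$.
A Lie series $\psi$ defines a derivation $\partial_\psi$ of $(\fH,\sh)$ by
$\langle\partial_\psi w,u\rangle=\langle w,u\psi\rangle$.

Let $p=(p_1,p_2)\colon[0,1]\to\mathbb C^2$ be a piecewise smooth path, always
translated so that $p_1(1)=0$. Its \emph{signature} $\sg(p)\in\Pi(\mathbb C)$ is
the generating series of the iterated integrals of $x=dp_1$ and $y=dp_2$. It is
multiplicative under composition of paths. Modulo terms of any given degree,
every element of $\Pi(\mathbb R)$ is a product of factors $e^{sX}$ and $e^{sY}$,
and hence a signature. Identities in $\fH$ can therefore be tested on signatures.

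Define the \emph{folding map} to be the linear map $\phi\colon\fH\to\fH$ with
\begin{align*}
 \phi(1)=1,\qquad\phi(xw)=-3x\bigl(x\sh\phi(w)\bigr),\qquad\phi(yw)=y\,\phi(w).
\end{align*}
For a word $w$, the element $\phi(w)$ is homogeneous of length $\|w\|$.
Extending the recursion of \cite[Section~2]{Bachmann}, we set $W(\varnothing)=1$
and
\begin{align*}
 W(m_1,\dots,m_r;n_1,\dots,n_r)
 =x\bigl(x^{m_1}\sh y^{n_1}\sh W(m_2,\dots,m_r;n_2,\dots,n_r)\bigr).
\end{align*}
On a signature, this is an iterated integral of $r$ forms, the $j$-th of which
depends only on $(m_j,n_j)$. So these elements satisfy the shuffle product
formula in the pairs $(m_j,n_j)$. For a tuple $\bfm=(m_0,\dots,m_r)$ of
nonnegative integers with $r\geq0$, put
\begin{align*}
 B_\bfm=x^{m_0}\sh W(m_1,\dots,m_r;1,\dots,1)\in\ZZ\langle x,y\rangle.
\end{align*}
Every word in $B_\bfm$ has $r$ letters $y$, and we have
\begin{align}\label{eq:degrees}
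 |B_\bfm|=m_0+\sum_{j=1}^r(m_j+2),\qquad
 \|B_\bfm\|=2m_0+\sum_{j=1}^r(2m_j+3).
\end{align}

\begin{lem}\label{lem:fold}
Let $\hat p=(\frac32p_1^2,p_2)$ be the folded path of $p$. Then
$\langle\phi(w),\sg(p)\rangle=\langle w,\sg(\hat p)\rangle$ for all $w\in\fH$.
In particular, $\phi$ respects the shuffle product. Moreover, we have
\begin{align}
 I_\gamma\bigl(\phi(W(m_1,\dots,m_r;n_1,\dots,n_r))\bigr)
 &=\LS(m_1,\dots,m_r;n_1,\dots,n_r),\label{eq:L-word}\\
 I_\gamma(\phi(B_\bfm))
 &=\frac{\zeta(2)^{m_0}}{m_0!}\,\tS(2m_1+3,\dots,2m_r+3),\label{eq:B-folded}\\
 I_\gamma(B_\bfm)
 &=\pm2^r\,i^{|B_\bfm|-r}\,\frac{(\pi/3)^{m_0}}{m_0!}\,
 \frac{\SLs(m_1+2,\dots,m_r+2)}{m_1!\cdots m_r!}.\label{eq:B-unfolded}
\end{align}
\end{lem}

\begin{proof}
The integral of $x$ over $[s,1]$ is $-p_1(s)$. Hence the operation
$-3x(x\sh\,\cdot\,)$ adds one integration against $3p_1\,dp_1=d\hat p_1$. The
first claim follows by induction on the length of $w$, applied to all
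restrictions $p|_{[s,1]}$.

The arc $\gamma$ corresponds to $p=(i(\theta-\pi/3),-V)$, with folded path
$\hat p=(-U,-V)$. Here we restrict to $\theta\geq\epsilon$ and let
$\epsilon\to0$. Since $U$ and $V$ vanish at $\pi/3$, the integral of
$x^m\sh y^n$ along $\hat p$ from $\theta$ to $\pi/3$ is
$U(\theta)^mV(\theta)^n/(m!\,n!)$. Together with $-dU=(\pi-3\theta)\,d\theta$
and $U(0)=\zeta(2)$, this gives \eqref{eq:L-word} and \eqref{eq:B-folded}. The
same computation along $p$ gives \eqref{eq:B-unfolded}.
\end{proof}

Set $Y_0=[X,Y]$ and $Y_{m+1}=[Y_m,X]$. The products
$C_\bfm=X^{m_0}Y_{m_1}\cdots Y_{m_r}$ are homogeneous of degree $|B_\bfm|$, and
they lie in the ring generated by $X$ and $[X,Y]$.

\begin{lem}\label{lem:dual}
We have $\langle B_\bfm,C_{\bfm'}\rangle=1$ if $\bfm=\bfm'$, and
$\langle B_\bfm,C_{\bfm'}\rangle=0$ otherwise.
\end{lem}

\begin{proof}
The derivation $\partial=\partial_{Y_m}$ kills $x$ and $y$, and
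$\partial(xw)=x\,\partial w+\langle xw,Y_m\rangle$. Counting letters, we see that
$\langle W(m_1,\dots,m_r;1,\dots,1),Y_m\rangle$ vanishes unless $r=1$ and
$m_1=m$. In this case it equals $1$. Indeed, $W(m;1)=x^{m+1}\sh y-yx^{m+1}$, a
Lie element is orthogonal to proper shuffle products, and $YX^{m+1}$ has
coefficient $-1$ in $Y_m$. By induction on $r$, we find that
$\partial B_\bfm=B_{(m_0,\dots,m_{r-1})}$ if $r\geq1$ and $m_r=m$, and that
$\partial B_\bfm=0$ otherwise. This reduces the claim to the case
$C_{\bfm'}=X^{m_0'}$, where it is clear.
\end{proof}

We need two properties of the folding map. The first one is a symmetry. Define
\begin{align*}
 \fL=\bigl\{w\in\fH\bigm|\langle w,\tau(u)v\rangle=\langle w,uv\rangle
 \text{ for all }u\in\Pi,\ v\in\Pi'\bigr\}.
\end{align*}

\begin{lem}\label{lem:symmetry}\leavevmode
\begin{enumerate}
\item[\rm(i)] We have $\phi(\fH)\subset\fL$.
\item[\rm(ii)] Let $\alpha$ be an automorphism of $\Pi$ commuting with $\tau$,
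and let $v_0\in\Pi'(\QQ)$. For $w\in\fL$, the function
$u\mapsto\langle w,\alpha(u)v_0\rangle$ belongs to $\fL$.
\item[\rm(iii)] Every $w\in\fL$ satisfies $\tau w=w$, and $\partial_\psi w=0$ for
each Lie series $\psi$ without linear term such that $\tau\psi=-\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), we may assume that $u$ and $v$ are signatures of paths, the second of
which is closed. In the composed path, the first part then ends on the axis
$p_1=0$. Replacing $u$ by $\tau(u)$ reflects this part in the axis. This does
not change the folded path, so (i) follows from Lemma~\ref{lem:fold}.

Part (ii) follows from $\alpha(\tau(u)v)v_0=\tau(\alpha(u))\,\alpha(v)v_0$ and
$\alpha(v)v_0\in\Pi'$.

Taking $v=1$ in the definition of $\fL$ gives $\tau w=w$. Hence
\begin{align*}
 \langle w,ue^{s\psi}\rangle=\langle w,\tau(u)e^{-s\psi}\rangle
 =\langle w,ue^{-s\psi}\rangle,
\end{align*}
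and differentiating at $s=0$ proves (iii).
\end{proof}

The second property is integrality. Let $E\subset\Pi(\QQ)$ be the free group
generated by $a=e^X$ and $b=e^Y$. The \emph{Magnus coefficients} $\mu_w$ are
defined by the expansion
\begin{align*}
 u=\sum_w\mu_w(u)\,w(a-1,b-1),
\end{align*}
where $w$ runs over all words, and we extend $w\mapsto\mu_w$ linearly. For a
word $w$, the function $\mu_w$ takes integer values on $E$. As an element of
$\fH$, it is $w$ plus a combination of words obtained from $w$ by deleting
letters.

\begin{lem}\label{lem:pentagonal}
For every word $w$, there is an element $\nu_w\in\phi(\fH)$ with the following
properties.
\begin{enumerate}
\item[\rm(i)] The difference $\nu_w-\phi(w)$ is a combination of words of length
less than $\|w\|$.
\item[\rm(ii)] The function $u\mapsto\langle\nu_w,ue^{X/6}\rangle$ takes integer
values on $E$.
\item[\rm(iii)] Modulo $3$, this function is $\mu_w$ plus an
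$\FF_3$-linear combination of the $\mu_{w'}$ with $|w'|<|w|$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\tilde w\in\fH$ by $\langle\tilde w,u\rangle=\mu_w(ue^{X/24})$ and set
$\nu_w=\phi(\tilde w)$. All words in $\tilde w-w$ are obtained from $w$ by
deleting letters, which gives (i).

For $j\in\ZZ$, consider the negative of a pentagonal number,
\begin{align*}
 j^*=\frac1{24}-\frac32\left(j+\frac16\right)^2
 =-\frac{j(3j+1)}2=j-3\binom{j+1}2\in\ZZ.
\end{align*}
Write $u\in E$ in the following form, with $\epsilon_h=\pm1$, and define
$u^*\in E$ accordingly:
\begin{align*}
 u=a^{j_0}\prod_{h=1}^sa^{-j_h}b^{\epsilon_h}a^{j_h},\qquad
 u^*=a^{j_0^*}\prod_{h=1}^sa^{-j_h^*}b^{\epsilon_h}a^{j_h^*}.
\end{align*}
Then $ue^{X/6}$ is the signature of a path with steps parallel to the axes. It
starts on the line $p_1=-j_0-\frac16$, makes its vertical steps on the lines
$p_1=-j_h-\frac16$, and ends on $p_1=0$. The folding takes the line
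$p_1=-j-\frac16$ to the line $\hat p_1=-j^*+\frac1{24}$. So the folded path has
signature $u^*e^{-X/24}$, and Lemma~\ref{lem:fold} gives
\begin{align*}
 \langle\nu_w,ue^{X/6}\rangle=\mu_w(u^*)\in\ZZ.
\end{align*}
This proves (ii).

For (iii), notice that $(1+T)^{j^*}\equiv(1+T)^j(1+T^3)^{-j(j+1)/2}$ modulo $3$.
Hence
\begin{align*}
 \binom{j^*}{n}\equiv\sum_{0\leq h\leq n/3}\binom{j}{n-3h}\binom{-j(j+1)/2}{h}
 =\sum_{i=0}^nc_{ni}\binom ji\pmod3
\end{align*}
with integers $c_{ni}$ independent of $j$ and $c_{nn}=1$, because the $h$-th
summand is an integer-valued polynomial in $j$ of degree $n-h$. In
$\FF_3\langle\!\langle a-1,b-1\rangle\!\rangle$, put $a_i=(a-1)^i$, $b_0=b-1$ and
$b_{i+1}=a^{-1}b_ia-b_i$. Then
\begin{align*}
 a^j=\sum_{i\geq0}\binom jia_i,\qquad a^{-j}ba^j=1+\sum_{i\geq0}\binom jib_i.
\end{align*}
The lowest-degree terms of $a_i$ and $b_i$ are $X^i$ and
$(-\operatorname{ad}X)^iY$. So those of the products
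$a_{i_0}b_{i_1}\cdots b_{i_s}$ form a basis of $\FF_3\langle X,Y\rangle$. Let
$\Theta$ be the continuous linear map which replaces each factor $a_i$ or $b_i$
of such a product by $\sum_{n\geq i}c_{ni}a_n$ or $\sum_{n\geq i}c_{ni}b_n$,
respectively. It sends $a^j$ to $a^{j^*}$. On the closed subalgebra generated by
the $b_i$, it is an algebra homomorphism sending $a^{-j}ba^j$ to
$a^{-j^*}ba^{j^*}$. Therefore $\Theta(u)=u^*$. Since $c_{nn}=1$, the map
$\Theta-\operatorname{id}$ strictly raises degrees, and (iii) follows.
\end{proof}

\section{Descent to level one}\label{sec:descent}

Let $M=\mathbb P^1\setminus\{0,1,\infty\}$. As base points, we use $\xi$, the
tangent vector $1$ at $0$ and the tangent vector $-1$ at $1$. The last two are
simply called $0$ and $1$. Paths are composed from left to right. We take the
following facts from the work of Deligne and Goncharov
\cite[Sections~2, 4 and~5]{Deligne-Goncharov}. The unipotent path torsors
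between these base points are mixed Tate motives over $\ZZ[\xi]$, and those not
involving $\xi$ are defined over $\ZZ$. The same holds with the tangent vector
$+1$ at $1$. Composition of paths, local monodromy and the automorphisms of $M$
are motivic. The Betti and $\ell$-adic realizations are the usual ones, and the
canonical realization of each torsor is $\Pi$.

Let $\cH^\xi\supset\cH$ be the graded algebra of effective motivic periods of
$\operatorname{MT}(\ZZ[\xi])$. A rational Betti path $p$ gives a graded algebra
homomorphism $I_p^\mot\colon\fH\to\cH^\xi$. By
\cite{Brown,Deligne,Glanois}, in the form summarized in
\cite[Section~3]{Bachmann}, there are compatible isomorphisms
\begin{equation}\label{eq:alphabet}
 \cH^\xi\cong\QQ\langle g_2,g_3,g_4,\dots\rangle_{\sh}\otimes\QQ[t],\qquad
 \cH\cong\QQ\langle g_3,g_5,g_7,\dots\rangle_{\sh}\otimes\QQ[t^2],
\end{equation}
where $g_m$ has weight $m$ and $t=(2\pi i)^\mot$. The graded Lie algebra $\fu$ of
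the unipotent motivic Galois group is free on elements $D_2,D_3,\dots$, where
$D_m$ removes an initial letter $g_m$ and kills all other words. The $D_m$ with
even $m$ act trivially on motives over $\ZZ$. Complex conjugation $c$ fixes
$\cH$, sends $t$ to $-t$, and acts on $\cH^\xi/(t)$ by
$g_m\mapsto(-1)^{m-1}g_m$ on each letter.

Let $\delta$ be the straight path from $1$ to $0$. Let $\lambda_1$ be the small
positive loop around $1$, and let $\lambda_0$ be the loop which follows $\delta$,
turns positively around $0$ and returns. Both are based at $1$. Denote by
$\gamma_0$ the path from $1$ to $\xi$ which makes a clockwise quarter turn and
then follows the arc. From now on, $\gamma$ stands for the rational Betti path
\begin{align*}
 \gamma=\lambda_1^{1/4}\gamma_0.
\end{align*}
This does not affect the integrals of words starting with $x$, and we have
$I^\mot_\gamma(x)=t/6$ and $I^\mot_\gamma(y)=0$. We define $\LS^\mot$, $\tS^\mot$
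and $\SLs^\mot$ by \eqref{eq:L-word} and \eqref{eq:normalization}, with
$I_\gamma^\mot$ in place of $I_\gamma$. Since
$I_\gamma^\mot(\phi(x))=-t^2/24=\zeta^\mot(2)$, formula \eqref{eq:B-folded} also
holds motivically.

\begin{prop}\label{prop:descent}
We have $I^\mot_\gamma(\fL)\subset\cH$.
\end{prop}

\begin{proof}
The conjugate of the arc is its image under $z\mapsto1/z$, and this map acts on
$\fH$ by $\tau$. Therefore
\begin{align}\label{eq:conjugation}
 c\bigl(I_\gamma^\mot(w)\bigr)=I_\gamma^\mot(\tau w)
\end{align}
for $w\in\QQ+x\fH$. Both sides are algebra homomorphisms vanishing at $y$, and
$\fH$ is generated by $x\fH$ and $y$. So \eqref{eq:conjugation} holds for all
$w\in\fH$.

Write $\fu=\fu^+\oplus\fu^-$, where $\fu^+$ and $\fu^-$ are spanned by the Lie
monomials with an even, respectively odd, number of generators of even weight.
Let $D\in\fu^-$. It acts on the coordinate ring $\fH$ of the torsor of paths from
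$1$ to $\xi$, and $I_\gamma^\mot$ is equivariant. On the fundamental group at
$1$, which is defined over $\ZZ$, the action of $D$ is trivial. Hence $D$
commutes with left translations, which means that it acts on $\fH$ as
$\partial_\psi$ for a Lie series $\psi$. The coefficient $\langle w,\psi\rangle$
is the weight-zero component of $DI_\gamma^\mot(w)$. This number depends only on
$I_\gamma^\mot(w)$ modulo $t$, and it changes sign when $c$ is applied to
$I_\gamma^\mot(w)$. By \eqref{eq:conjugation}, we get $\tau\psi=-\psi$. Moreover,
$\psi$ has no linear term, as $\fu$ is zero in weight one.

Now let $w\in\fL$ and $Z=I_\gamma^\mot(w)$. By Lemma~\ref{lem:symmetry}~(iii), the
element $Z$ is killed by $\fu^-$, and hence by $\fu^-+[\fu^-,\fu^-]$. This space
is an ideal of $\fu$ containing $D_2,D_4,\dots$. It follows that $Z$ is killed by
every product of generators in which some $D_m$ with even $m$ occurs. Thus $Z$
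involves no even letter, i.e., $Z\in\cH+t\cH$. Finally, $\tau w=w$ and
\eqref{eq:conjugation} give $c(Z)=Z$, and so $Z\in\cH$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix a prime $\ell$. Let $G=\Gal(\overline\QQ/\QQ(\xi))$, with
$\overline\QQ\subset\mathbb C$, and let $\chi\colon G\to\ZZ_\ell^\times$ be the
cyclotomic character. The geometric pro-$\ell$ fundamental group $F$ of $M$ at
$1$ is free on $\lambda_0,\lambda_1$. We write $F=F^1\supset F^2\supset\cdots$ for
its lower central series and $J$ for the augmentation ideal of $\FF_\ell[[F]]$.
For $\sigma\in G$, define $f_\sigma,\psi_\sigma\in F$ by
$\sigma\delta=f_\sigma\delta$ and $\sigma\gamma_0=\psi_\sigma\gamma_0$. Then
(see \cite{Ihara})
\begin{align}\label{eq:action}
 \sigma(\lambda_1)=\lambda_1^{\chi(\sigma)},\qquad
 \sigma(\lambda_0)=f_\sigma\lambda_0^{\chi(\sigma)}f_\sigma^{-1}.
\end{align}

Motivic periods are functions on the scheme of tensor isomorphisms from the
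Betti to the canonical fiber functor. This scheme is a torsor under an extension
of $\mathbb G_m$ by a pro-unipotent group, so it has a rational point $\iota$ at
which $t=1$. Thus $\iota$ assigns to each Betti path $p$ a series
$\iota(p)\in\Pi$, compatibly with composition. The linear terms of $\iota(p)$ are
the integrals of $x$ and $y$ along $p$, divided by $2\pi i$. In particular,
\begin{align*}
 \iota(\lambda_1)=e^{X_1},\qquad\iota(\lambda_0)=1+X_0+\cdots,\qquad
 \iota(\gamma)=1+\tfrac16X+\cdots,
\end{align*}
where $X_0=X-Y$ and $X_1=2Y$ are dual to $e_0=dz/z$ and $e_1=dz/(z-1)$.

Through the $\ell$-adic realization, $\sigma\in G$ is a tensor automorphism of the
Betti functor over $\QQ_\ell$. For $Z\in\cH^\xi$, we denote by
$Z(\sigma)\in\QQ_\ell$ the value of $Z$ at the point $\iota\circ\sigma$. By
definition,
\begin{align}\label{eq:evaluation}
 I_p^\mot(w)(\sigma)=\langle w,\iota(\sigma p)\rangle,\qquad t(\sigma)=\chi(\sigma).
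\end{align}
We call $Z$ \emph{$\ell$-integral} if $Z(\sigma)\in\ZZ_\ell$ for all $\sigma$. Its
\emph{reduction} is the resulting function $G\to\FF_\ell$. Let $\cV$ be $\cH$ or
$\cH^\xi$, and let $\cV_{\leq k}$ be its part of weight at most $k$. We define
the $\ZZ_{(\ell)}$-module
\begin{align*}
 \Lambda_k^\ell(\cV)=\{\text{weight-$k$ components of the $\ell$-integral
 elements of }\cV_{\leq k}\}.
\end{align*}
For example, $(1-t^2)/24$ is $\ell$-integral, and therefore
$\zeta^\mot(2)\in\Lambda_2^\ell(\cH)$.

\begin{lem}\label{lem:criterion}
Let $Z_i\in\cV_{\leq k_i}$ be a family of $\ell$-integral elements whose
reductions are linearly independent over $\FF_\ell$. Assume that, for every $k$,
exactly $\dim\cV_k$ of the $k_i$ are equal to $k$. Then the weight-$k$ components
of the $Z_i$ with $k_i=k$ form a $\QQ$-basis of $\cV_k$ and a
$\ZZ_{(\ell)}$-basis of $\Lambda_k^\ell(\cV)$.
\end{lem}

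\begin{proof}
Let $Z=\sum c_iZ_i$ with $c_i\in\QQ$ not all zero, and let $n$ be the smallest
$\ell$-adic valuation of the $c_i$. Then $\ell^{-n}Z$ is $\ell$-integral with
nonzero reduction. Hence $Z\neq0$, and $Z$ is $\ell$-integral if and only if
$n\geq0$. By counting dimensions, the $Z_i$ with $k_i\leq k$ are thus a
$\QQ$-basis of $\cV_{\leq k}$ and a $\ZZ_{(\ell)}$-basis of its $\ell$-integral
elements. Now pass to the quotient by $\cV_{\leq k-1}$.
\end{proof}

To construct integral elements, we first choose coordinates in which the Galois
conjugates of $\gamma$ become lattice paths. Let $E_\ell$ be the closure of $E$
in $\Pi(\QQ_\ell)$.

\begin{lem}\label{lem:coordinates}
There is an automorphism $\alpha$ of $\Pi$ over $\QQ$, commuting with $\tau$ and
preserving linear terms, such that $\alpha\iota(\lambda_1)=b^2$ and
$\alpha\iota(\lambda_0)=b^{-1/2}ab^{-1/2}$. For all $\sigma\in G$, we have
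\begin{align*}
 u_\sigma\coloneqq\alpha\iota\bigl(\sigma(\gamma)\gamma^{-1}\bigr)\in E_\ell.
\end{align*}
\end{lem}

\begin{proof}
The map $z\mapsto1/z$ takes $\lambda_0$ to the loop around $\infty$ along
$(1,\infty)$, based at the tangent vector $+1$. Transported to the base point $1$
by a half turn, this loop becomes $(\lambda_0\lambda_1)^{-1}$ or
$(\lambda_1\lambda_0)^{-1}$. Since $\iota$ sends a half turn to $e^{\pm Y}$, we get
\begin{align*}
 \tau(\iota(\lambda_0))=e^{sY}\iota(\lambda_0)^{-1}e^{s'Y}
\end{align*}
for some $s,s'\in\ZZ$. Applying $\tau$ once more shows that $e^{(s-s')Y}$ commutes
with $\iota(\lambda_0)$, so $s=s'$. Comparing linear terms gives $s=-1$. Hence
$a'=e^{Y/2}\iota(\lambda_0)e^{Y/2}$ satisfies $\tau(a')=a'^{-1}$ and
$\log a'=X+\cdots$. We take for $\alpha$ the inverse of the substitution
$(X,Y)\mapsto(\log a',Y)$.

From $\sigma\gamma=\lambda_1^{\chi(\sigma)/4}\psi_\sigma\lambda_1^{-1/4}\gamma$, we
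obtain
\begin{align*}
 u_\sigma=b^{(\chi(\sigma)-1)/2}\cdot b^{1/2}\,\alpha\iota(\psi_\sigma)\,b^{-1/2}.
\end{align*}
The exponent $(\chi(\sigma)-1)/2$ lies in $\ZZ_\ell$, also for $\ell=2$. The second
factor lies in the closed group generated by $ab^{-1}$ and $b^2$.
\end{proof}

\begin{lem}\label{lem:integral}\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $w=e_{i_1}\cdots e_{i_k}$. There is an $\ell$-integral
$Z\in\cH_{\leq k}$ with weight-$k$ component $I^\mot_\delta(w)$ such that
$Z(\sigma)$ is the coefficient of $(\lambda_{i_1}-1)\cdots(\lambda_{i_k}-1)$ in the
expansion of $f_\sigma$.
\item[\rm(ii)] Let $w$ be a word in $x,y$ with $|w|=k$. There is an $\ell$-integral
$Z\in\cH^\xi_{\leq k}$ with weight-$k$ component $I^\mot_\gamma(w)$ such that
$Z(\sigma)=\mu_w(u_\sigma)$.
\item[\rm(iii)] Let $w$ be a word in $x,y$ with $\|w\|=k$. There is an
$\ell$-integral $Z\in\cH_{\leq k}$ with weight-$k$ component
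$I^\mot_\gamma(\phi(w))$ such that
$Z(\sigma)=\langle\nu_w,u_\sigma e^{X/6}\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
All three functions of $\sigma$ take values in $\ZZ_\ell$. For (ii) and (iii),
this follows by continuity from Lemmas~\ref{lem:pentagonal}
and~\ref{lem:coordinates}. Right translations of $\Pi$, and substitutions
preserving linear terms, change an element of $\fH$ only by shorter words. So each
function has the form $\langle w',\iota(\sigma p)\rangle$, with $p=\delta$ in (i)
and $p=\gamma$ otherwise, where the part of maximal length of $w'\in\fH$ is $w$,
$w$ and $\phi(w)$, respectively. By \eqref{eq:evaluation}, we can take
$Z=I_p^\mot(w')$. In (i), this element lies in $\cH$.

In (iii), we have $\langle w',u\rangle=\langle\nu_w,\alpha(u)v_0\rangle$ with
$v_0=\alpha\iota(\gamma)^{-1}e^{X/6}\in\Pi'(\QQ)$. Hence $w'\in\fL$ by
Lemma~\ref{lem:symmetry}, and $Z\in\cH$ by Proposition~\ref{prop:descent}.
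\end{proof}

The formulas for path reversal and shuffle regularization have integer
coefficients, so the elements $I_\delta^\mot(w)$ in (i) span $\cH_k(\ZZ)$. In
particular,
\begin{align}\label{eq:easy-inclusion}
 \cH_k(\ZZ_{(\ell)})\subset\Lambda_k^\ell(\cH).
\end{align}

For the linear independence of the reductions, two elements of $G$ will be enough
for each of the primes $2$ and $3$. We identify $F^n/F^{n+1}$ with the degree-$n$
part of the free Lie algebra over $\ZZ_\ell$ on $X_0,X_1$. The generating series
of $I_\delta^\mot$ begins with
\begin{align*}
 1\pm\frac{t^2}{24}[X_0,X_1]\pm\zeta^\mot(3)\,[X_0+X_1,[X_0,X_1]].
\end{align*}
By \eqref{eq:evaluation}, we therefore have $f_\sigma\in F^2$, with class
$\pm\frac{\chi(\sigma)^2-1}{24}[X_0,X_1]$. If $\chi(\sigma)=1$, then
$f_\sigma\in F^3$, and its class is a multiple of $[X_0+X_1,[X_0,X_1]]$. In this
case, we also have $\psi_\sigma\in F^2$, because $\cH^\xi_1=\QQ t$. The following
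is a special case of the classical description of such classes by Kummer
characters (cf.\ \cite[\S16]{Deligne89}).

\begin{lem}\label{lem:kummer}\leavevmode
\begin{enumerate}
\item[\rm(i)] For $\ell=2$, there is a
$\sigma\in\Gal(\overline\QQ/\QQ^{\mathrm{ab}})$ such that the class of $f_\sigma$
in $F^3/F^4$ is not divisible by $2$.
\item[\rm(ii)] For $\ell=3$, there is a
$\sigma\in\Gal(\overline\QQ/\QQ^{\mathrm{ab}})$ such that the class of
$\psi_\sigma$ in $F^2/F^3$ is not divisible by $3$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $(n,p)=(4,\delta)$ in (i) and $(n,p)=(3,\gamma_0)$ in (ii). Take the branch of
$z^{1/n}$ which equals $1$ at $z=1$. The functions $(1-\eta z^{1/n})^{1/\ell}$ with
$\eta^n=1$ define a Galois covering of $M$ of $\ell$-power degree. A loop fixing
$z^{1/n}$ multiplies each of them by an $\ell$-th root of unity. This gives a
homomorphism from the stabilizer of $z^{1/n}$ in $F$ to
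$\FF_\ell^n\cong\FF_\ell[T]/(T^n)$, where $1+T$ is the cyclic shift. The stabilizer
contains $\lambda_1$, and conjugation by $\lambda_0$ induces the shift. Hence $F^m$
is mapped into $(T^{m-1})$ for $m\geq2$. Since $(T^{n-1})$ consists of the constant
vectors, an element of $F^{n-1}$ whose class is divisible by $\ell$ has constant
image.

For $\eta\neq1$, let $\beta_\eta$ be the value of $1-\eta z^{1/n}$ at the end of
$p$, divided by its value at the start. At either end, the function
$(1-\eta z^{1/n})^{1/\ell}$ is its value times a Puiseux series with coefficients in
$\QQ^{\mathrm{ab}}$. So, if $\sigma$ fixes $\QQ^{\mathrm{ab}}$, the loop
$\sigma(p)p^{-1}$ multiplies it by
$(\sigma(\beta_\eta^{1/\ell})/\beta_\eta^{1/\ell})^{\pm1}$, with a sign independent
of $\eta$. It thus suffices to find a quotient $\beta_\eta/\beta_{\eta'}$ which is
not an $\ell$-th power in $\QQ^{\mathrm{ab}}$.

In (i), the quotient $\beta_i/\beta_{-1}=1+i$ is $\sqrt2$ times a root of unity,
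and $2^{1/4}\notin\QQ^{\mathrm{ab}}$. In (ii), put $s_j=2\sin(j\pi/9)$, so that
$s_1s_2s_4=\sqrt3$. Up to a root of unity, $\beta_{\xi^2}/\beta_{\xi^{-2}}$ equals
\begin{align*}
 \frac{\sin(7\pi/18)}{\sin(5\pi/18)}=\frac{\cos(\pi/9)}{\cos(2\pi/9)}
 =\frac{s_2^2}{s_1s_4}=\frac{s_2^3}{\sqrt3},
\end{align*}
and $3^{1/6}\notin\QQ^{\mathrm{ab}}$.
\end{proof}

For $\ell=3$, the map $\alpha\iota$ identifies $F$ with $E_3$, and we regard $a$,
$b$ and $u_\sigma$ as elements of $F$. Thus $\gamma$ is a pro-$3$ path with
$\sigma\gamma=u_\sigma\gamma$, and $\FF_3[[F]]=\FF_3\langle\!\langle a-1,b-1\rangle\!\rangle$
has the associated graded algebra $\FF_3\langle X,Y\rangle$.

\begin{lem}\label{lem:independence}
Let $\ell=3$ and $v\in F$. Let $\kappa\colon G\to3\ZZ_3$ be a cocycle for $\chi$,
and let $G$ act linearly on $\FF_3[[F]]$ by
\begin{align*}
 \sigma*u=\lambda_1^{\kappa(\sigma)}\sigma(u)\,u_\sigma.
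\end{align*}
For each $\bfm$, let $N_\bfm$ be a linear form on $\FF_3[[F]]$ which equals
$\mu_{B_\bfm}$ plus a combination of the $\mu_w$ with $|w|<|B_\bfm|$. Then the
functions $\sigma\mapsto N_\bfm(\sigma*v)$ are linearly independent over $\FF_3$.
\end{lem}

\begin{proof}
Choose $\sigma_1\in G$ with $\chi(\sigma_1)=7$, and choose $\sigma_2$ as in
Lemma~\ref{lem:kummer}~(ii). The linear term of $u_\sigma$ is
$\frac{\chi(\sigma)-1}6X$, and $u_{\sigma_2}$ is conjugate to $\psi_{\sigma_2}$. So
the lowest-degree terms of $u_{\sigma_1}-1$ and $u_{\sigma_2}-1$ are $X$ and
$\pm[X,Y]$. Cubes of elements of $F$ lie in $1+J^3$. By \eqref{eq:action},
together with $f_{\sigma_1}\in F^2$ and $f_{\sigma_2}\in F^3$, we get
\begin{align*}
 \lambda_1^{\kappa(\sigma)}\in1+J^3,\qquad
 \sigma_1(\lambda_i)-\lambda_i\in J^3,\qquad
 \sigma_2(\lambda_i)-\lambda_i\in J^4.
\end{align*}
Consequently, for the action $*$, the operators $\sigma_1-1$ and $\sigma_2-1$ raise
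the $J$-adic filtration by $1$ and $2$. On the associated graded algebra, they are
the right multiplications by $X$ and $\pm[X,Y]$. For every $\bfm$, there is thus
an element $\Sigma_\bfm\in\FF_3[G]$ such that $\Sigma_\bfm*v$ lies in
$J^{|B_\bfm|}$ and has class $C_\bfm$.

Suppose that a nontrivial combination $\sum c_\bfm N_\bfm$ vanishes on $G*v$. Among
the tuples with $c_\bfm\neq0$, choose one with $|B_\bfm|$ maximal. By
Lemma~\ref{lem:dual}, the value of the combination at $\Sigma_\bfm*v$ is $c_\bfm$,
which is a contradiction.
\end{proof}

We now show that \eqref{eq:easy-inclusion} is an equality for the primes dividing
the level.

\begin{prop}\label{prop:lattice}
For $\ell\in\{2,3\}$ and all $k\geq0$, we have
$\Lambda_k^\ell(\cH)=\cH_k(\ZZ_{(\ell)})$.
\end{prop}

\begin{proof}
Let $N$ be a linear form on $\FF_\ell[[F]]/J^{k+1}$. By
Lemma~\ref{lem:integral}~(i), the function $\sigma\mapsto N(f_\sigma)$ is the
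reduction of an $\ell$-integral element of $\cH_{\leq k}$ whose weight-$k$
component lies in $\cH_k(\ZZ)$. In view of Lemma~\ref{lem:criterion}, it suffices
to find $\dim\cH_k$ such forms for every $k$ so that all the resulting functions
are linearly independent.

\smallskip\noindent
\emph{The case $\ell=3$.} We compare $\delta$ and $\gamma$ by means of
\begin{align*}
 q(z)=\left(\frac{z-\xi}{z-\bar\xi}\right)^3.
\end{align*}
We have $q^{-1}(1)=\{0,1,\infty\}$, $q(\xi)=0$ and $q(\bar\xi)=\infty$. So $q$ is
a cyclic \'etale covering $M^\circ=M\setminus\{\xi,\bar\xi\}\to M$ of degree $3$,
defined over $\QQ(\xi)$. Let $1'$ be the tangent vector $-1/q'(1)$ at $1$, and let
$\tilde\delta$ be the lift of $\delta$ starting at $1'$. It ends at the tangential
base point at $\xi$ given by one of the local parameters
$\xi^{2j}(z-\xi)/(z-\bar\xi)$. Both ends are rational over $\QQ(\xi)$. Hence
$\sigma(\tilde\delta)\tilde\delta^{-1}$ is a loop in $M^\circ$, and $q$ maps it to
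$f_\sigma$.

The map $q$ identifies the pro-$3$ fundamental group of $M^\circ$ at $1'$ with a
normal subgroup of index $3$ in $F$. Filling in the points $\xi$ and $\bar\xi$
amounts to dividing by the closed normal subgroup generated by $\lambda_0^3$ and
$(\lambda_0\lambda_1)^3$. It does not matter whether this normal closure is taken
in the subgroup or in $F$, since each of $\lambda_0$ and $\lambda_0\lambda_1$
generates the quotient of order $3$. So the pro-$3$ fundamental group of $M$ at
$1'$ is a normal subgroup of index $3$ in the pro-$3$ group
\begin{align*}
 \Gamma=\langle\lambda_0,\lambda_1\mid\lambda_0^3=(\lambda_0\lambda_1)^3=1\rangle.
\end{align*}
We denote the projection $F\to\Gamma$ by a bar.

Since $q'(1)=3\sqrt{-3}=(-\sqrt{-3})^3$ is a cube in $\QQ(\xi)$, Kummer theory
gives a pro-$3$ path $\rho$ from $1'$ to $1$ in the punctured tangent line such
that $\sigma\rho=\rho\lambda_1^{\kappa(\sigma)}$ with $\kappa(\sigma)\in3\ZZ_3$.
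Changing the base point along $\rho$, we obtain an embedding $\jmath\colon F\to\Gamma$
with normal image of index $3$. In $M$, we can write $\tilde\delta=\rho v\gamma$
with $v\in F$. Then $\sigma\tilde\delta=\rho\,(\sigma*v)\,\gamma$ in the notation of
Lemma~\ref{lem:independence}, and therefore
\begin{align}\label{eq:covering}
 \jmath(\sigma*v)=\bar f_\sigma\,\jmath(v).
\end{align}

Next, we determine the filtration induced by $\jmath$. With $P=\bar\lambda_0-1$ and
$Q=\bar\lambda_0\bar\lambda_1-1$, we have
\begin{align*}
 \FF_3[[\Gamma]]=\FF_3\langle\!\langle P,Q\rangle\!\rangle/(P^3,Q^3).
\end{align*}
Let $J_\Gamma$ be the augmentation ideal, and put $H=Q-P$ and $K=[P,Q]$. As
$\jmath(\lambda_1)=\bar\lambda_1$ and $b^2=\lambda_1$, we have
$\jmath(b)\equiv1-H$ modulo $J_\Gamma^2$. The map $q$ is unramified at $0$ with
$q(0)=1$, so $\jmath(\lambda_0)$ is conjugate to $\bar\lambda_1$. The image of
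$a=\lambda_1^{1/4}\lambda_0\lambda_1^{1/4}$ in $\Gamma^{\mathrm{ab}}\cong(\ZZ/3)^2$ is
thus $\frac32\bar\lambda_1=0$. Hence $\jmath(a)\equiv1+\epsilon K$ modulo
$J_\Gamma^3$ for some $\epsilon\in\FF_3$. If $\epsilon$ were $0$, then $\jmath(F)$
modulo $J_\Gamma^3$ would consist of the three powers of $\jmath(b)$. This is
impossible, because $\jmath(F)$ contains all commutators of $\Gamma$, and one of
them is congruent to $1+K$. So $\epsilon\neq0$.

In characteristic $3$, the relations $P^3=(P+H)^3=0$ give
\begin{align*}
 [P,H]=K,\qquad[P,K]=[H,K]-H^3.
\end{align*}
Therefore $\FF_3\langle P,Q\rangle/(P^3,Q^3)$ is spanned by the elements
$w(K,H)P^i$, where $w$ is a word and $0\leq i\leq2$. Counted by degree, these
elements have the generating series $(1+T+T^2)/(1-T-T^2)$. This is also the
generating series of the words in $P,Q$ without three equal consecutive letters,
which form a basis. Hence the monomials $w(K,H)$ are linearly independent. As
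$w(K,H)$ has degree $\|w\|$, the preimage of $J_\Gamma^{k+1}$ under $\jmath$ is the
closed span of the $w(a-1,b-1)$ with $\|w\|>k$.

If $\|B_\bfm\|=k$, we can thus write $\mu_{B_\bfm}=N'_\bfm\circ\jmath$ modulo $3$,
with a linear form $N'_\bfm$ on $\FF_3[[\Gamma]]/J_\Gamma^{k+1}$. By
\eqref{eq:covering}, the function
\begin{align*}
 \mu_{B_\bfm}(\sigma*v)=N'_\bfm\bigl(\bar f_\sigma\,\jmath(v)\bigr)
\end{align*}
is a linear form in $f_\sigma$ modulo $J^{k+1}$. These functions are linearly
independent by Lemma~\ref{lem:independence}. By \eqref{eq:degrees} and
\eqref{eq:alphabet}, there are exactly $\dim\cH_k$ of them for each $k$.

\smallskip\noindent
\emph{The case $\ell=2$.} Let $G$ act on $\FF_2[[F]]$ by
$\sigma\cdot u=\sigma(u)f_\sigma$, so that $\sigma\cdot1=f_\sigma$. Choose
$\sigma_2\in G$ with $\chi(\sigma_2)=5$, and choose $\sigma_3$ as in
Lemma~\ref{lem:kummer}~(i). We write monomials in $X_0,X_1$ as words in $0,1$. The
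lowest-degree terms of $f_{\sigma_2}-1$ and $f_{\sigma_3}-1$ are
\begin{align*}
 \varphi_2=01+10,\qquad\varphi_3=001+100+011+110.
\end{align*}
Since $\lambda_i^4\in1+J^4$, it follows from \eqref{eq:action} that $\sigma_n-1$
raises the filtration by $n$ for $n=2,3$. The induced graded operator $s_n$ is the
sum of the right multiplication by $\varphi_n$ and the derivation given by
$X_0\mapsto\varphi_nX_0+X_0\varphi_n$ and $X_1\mapsto0$. In other words, $s_n(w)$ is
the sum of all insertions of $\varphi_n$ between two different consecutive letters
of the framed word $1w0$, with the frame removed afterwards.

Let $w$ be a concatenation of blocks $01$ and $001$. We compute the transpose
$s_n^*$ on $w$. The word $1w0$ contains neither $11$ nor $000$. So $s_2^*$ deletes
the interior of a factor $1010$ or $0101$, and $s_3^*$ deletes the interior of a
factor $10010$ or $01001$. In both cases, the first kind of factor occurs once for
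each block of length $n$, and the second kind occurs once for each such block
except the initial block of $w$. Either deletion has the effect of removing this
block. Modulo $2$, the operator $s_n^*$ therefore removes the initial block if it
has length $n$, and it gives $0$ otherwise.

It follows that $(\sigma_{n_1}-1)\cdots(\sigma_{n_r}-1)\cdot1$ lies in
$J^{n_1+\cdots+n_r}$, and that the only concatenation of blocks in its class is the
one with block lengths $n_1,\dots,n_r$. As at the end of the proof of
Lemma~\ref{lem:independence}, the coefficients of these words in $f_\sigma$ are
linearly independent functions of $\sigma$. Their number has the generating series
$1/(1-T^2-T^3)$, which is the Hilbert series of $\cH$.
\end{proof}

\begin{rem}
The words used for $\ell=2$ correspond to the indices with entries in $\{2,3\}$,
and the cancellation is of the kind that appears in Brown's proof \cite{Brown}.
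This case also recovers Hirose's spanning theorem \cite{Hirose}. What we need from
it is the comparison with $\Lambda_k^2(\cH)$.
\end{rem}

\begin{proof}[Proof of the Main Theorem]
The element $W(m_1,\dots,m_r;n_1,\dots,n_r)$ is an integer combination of words $w$
with $\|w\|=k$. By Lemma~\ref{lem:integral}~(iii) and
Proposition~\ref{prop:lattice}, we get
\begin{align*}
 \LS^\mot(m_1,\dots,m_r;n_1,\dots,n_r)
 \in\cH_k(\ZZ_{(2)})\cap\cH_k(\ZZ_{(3)})=\cH_k(\ZZ_{(6)}),
\end{align*}
where the equality holds because $\cH_k(\ZZ)$ is a lattice in $\cH_k$. This is the
motivic form of (i).

Now let $\ell=3$. Applying Lemma~\ref{lem:integral}~(iii) linearly to $B_\bfm$
gives a $3$-integral element of $\cH_{\leq\|B_\bfm\|}$ with top component
$I^\mot_\gamma(\phi(B_\bfm))$. By Lemma~\ref{lem:pentagonal}~(iii), its reduction
has the form $N_\bfm(u_\sigma)$, with $N_\bfm$ as in Lemma~\ref{lem:independence}.
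That lemma, for $\kappa=0$ and $v=1$, shows that these reductions are linearly
independent. By Lemma~\ref{lem:criterion} and Proposition~\ref{prop:lattice}, the
elements
\begin{align}\label{eq:basis}
 I^\mot_\gamma(\phi(B_\bfm))
 =\frac{\zeta^\mot(2)^{m_0}}{m_0!}\,\tS^\mot(2m_1+3,\dots,2m_r+3)
\end{align}
form a $\ZZ_{(3)}$-basis of $\cH(\ZZ_{(3)})$. So the map in (iii) is bijective. It
is multiplicative, since the elements $W$ satisfy the shuffle product formula and
$I_\gamma^\mot\circ\phi$ is an algebra homomorphism.

It remains to prove the statement on the depth. Let $\mathcal C_d\subset\cH^\xi$ be
the subspace killed by all products of $d+1$ elements of $\fu$. In
\eqref{eq:alphabet}, it is spanned by the $g$-words with at most $d$ letters,
multiplied by powers of $t$. By Goncharov's coproduct formula \cite{Goncharov}, an
element of $\fu$ acts on a word in $e_0,e_1$ by deleting a nonempty factor. The
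coefficient is its value on the integral of this factor between the neighboring
points, taken modulo $t$. Between any two of the base points $0,1,\xi$, the integral
of $e_0^n$ is a rational multiple of $t^n$. So every contributing factor contains
$e_1$. Hence $I_p^\mot(w)\in\mathcal C_d$ whenever the words in $w$ have at most $d$
letters $e_1$.

In particular, $\mathcal C_d$ contains the motivic multiple zeta values of depth $d$
and the elements \eqref{eq:basis} with $r\leq d$. By \eqref{eq:alphabet}, the number
of the latter in weight $k$ is $\dim(\cH_k\cap\mathcal C_d)$, so they are a
$\QQ$-basis of this space. The expansion of a motivic multiple zeta value of depth
$d$ in the basis \eqref{eq:basis} therefore involves only $r\leq d$. This completes
the proof of (iii), and (i) and (ii) follow by applying the period map.
\end{proof}

\section{Zinbiel algebras and level six}\label{sec:zinbiel}

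The half-shuffle product is defined on nonempty words by $(lu)\prec v=l(u\sh v)$,
where $l$ is a letter. It makes the span of the nonempty words in any alphabet into
the free Zinbiel algebra on this alphabet \cite{Loday}. For a ring $R\subset\QQ$,
let $\fN(R)\subset\fH$ be the Zinbiel $R$-subalgebra generated by $x$ and $xy$,
with a unit adjoined. Let $\fM(R)$ be defined in the same way by the generators
\begin{align*}
 \phi(x)=-3xx,\qquad\phi(xy)=-3(xxy+xyx).
\end{align*}
For $R=\QQ$, these are the algebras $\fN$ and $\fM$ of \cite[Section~4]{Bachmann},
where it is asked whether they map isomorphically onto $\cH^\xi$ and $\cH$. Both
questions have a positive answer, which holds over $\ZZ_{(3)}$. We write
$\Li_{l_1,\dots,l_d}(z)=\sum_{0<n_1<\cdots<n_d}z^{n_d}n_1^{-l_1}\cdots n_d^{-l_d}$.

\begin{thm}\leavevmode
\begin{enumerate}
\item[\rm(i)] The map $I^\mot_\gamma\colon\fM(\ZZ_{(3)})\to\cH(\ZZ_{(3)})$ is an
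isomorphism, and so is the algebra homomorphism
\begin{align*}
 \ZZ_{(3)}\langle z_2,z_3\rangle_{\sh}&\longrightarrow\cH(\ZZ_{(3)}),\\
 z_{k_1}\cdots z_{k_r}&\longmapsto\LS^\mot(0,\dots,0;k_1-2,\dots,k_r-2).
\end{align*}
\item[\rm(ii)] The map $I^\mot_\gamma\colon\fN(\QQ)\to\cH^\xi$ is an isomorphism. It
sends $\fN(\ZZ_{(3)})$ onto $I^\mot_\gamma(\ZZ_{(3)}\langle x,y\rangle)$.
\item[\rm(iii)] For $l_1,\dots,l_d\geq1$ with sum $k$, the value
$\Li_{l_1,\dots,l_d}(\xi)$ is a $\ZZ_{(3)}$-linear combination of the numbers
\begin{align*}
 i^{k-r}\,\frac{(\pi/3)^m}{m!}\,
 \frac{\SLs(k_1,\dots,k_r)}{(k_1-2)!\cdots(k_r-2)!}
 \qquad(r\leq d,\ k_j\geq2,\ m+k_1+\cdots+k_r=k).
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
The Zinbiel homomorphism given by $z_2\mapsto x$ and $z_3\mapsto xy$ has image
$\fN(\ZZ)$ and sends $z_{k_1}\cdots z_{k_r}$ to $W(0,\dots,0;k_1-2,\dots,k_r-2)$. It
sends
\begin{align*}
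 z_2^{m_0}\sh z_3\bigl(z_2^{m_1}\sh z_3(\cdots\sh z_3z_2^{m_r})\bigr)
\end{align*}
to $B_\bfm$. For the lexicographic order with $z_2>z_3$, the largest word of this
element is $z_2^{m_0}z_3z_2^{m_1}\cdots z_3z_2^{m_r}$, with coefficient $1$ (cf.\
\cite[Proposition~4.1]{Bachmann}). So these elements are a basis of
$\ZZ\langle z_2,z_3\rangle$, and the $B_\bfm$ span $\fN(\ZZ)$. Since $\phi$ respects
$\sh$, its definition shows that it also respects $\prec$. Hence
$\fM(R)=\phi(\fN(R))$, and (i) follows from the basis \eqref{eq:basis}.

For (ii), apply Lemma~\ref{lem:integral}~(ii) to the $B_\bfm$. By
Lemma~\ref{lem:independence}, the reductions $\mu_{B_\bfm}(u_\sigma)$ modulo $3$ are
linearly independent. By \eqref{eq:degrees} and \eqref{eq:alphabet}, there are
$\dim\cH^\xi_k$ tuples with $|B_\bfm|=k$. So Lemma~\ref{lem:criterion} shows that the
corresponding $I_\gamma^\mot(B_\bfm)$ form a $\QQ$-basis of $\cH_k^\xi$ and a
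$\ZZ_{(3)}$-basis of $\Lambda^3_k(\cH^\xi)$. This module contains $I^\mot_\gamma(w)$
for every word $w$ of length $k$.

The proof of Lemma~\ref{lem:integral}~(i) also applies to the straight path from $0$
to $\xi$, with $\cH^\xi$ in place of $\cH$. So the motivic version of
$\Li_{l_1,\dots,l_d}(\xi)$ lies in $\Lambda_k^3(\cH^\xi)$. As in the proof of the main
theorem, it lies in $\mathcal C_d$, and the $I_\gamma^\mot(B_\bfm)$ with $r\leq d$ are
a $\QQ$-basis of $\mathcal C_d$. Now (iii) follows from \eqref{eq:B-unfolded}.
\end{proof}

Taking real and imaginary parts in (iii) expresses the multiple Clausen values by
the terms with odd $r$, and the multiple Glaisher values by the terms with even $r$
(cf.\ the conjectures in \cite[Section~4]{Umezawa}).

\section{Some examples and denominators}\label{sec:formulas}

The first cases of part~(i) of the main theorem can be compared with the known
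evaluations of log-sine integrals at $\pi/3$ (see
\cite{Borwein-Broadhurst-Kamnitzer,Borwein-Straub}). The Clausen and Glaisher values
in these evaluations cancel, and one finds $\LS(0;0)=\zeta(2)$,
$\LS(0;1)=4\zeta(3)$ and
\begin{gather*}
 \LS(0;2)=\frac{41}4\zeta(4)=8\zeta(4)+3\zeta(2,2),\qquad
 \LS(0;3)=19\zeta(5)+2\zeta(2)\zeta(3),\\
 \LS(0;4)=\frac{2029}{48}\zeta(6)+4\zeta(3)^2.
\end{gather*}
The last value lies in $\cZ_6(\ZZ)$, because
$\frac{35}{48}\zeta(6)=\frac16\zeta(2)^3$ does by the shuffle product formula. In the
other direction, $\tS(3)=4\zeta(3)$ and $\tS(5)=-29\zeta(5)+18\zeta(2)\zeta(3)$ give
\begin{align*}
 \zeta(5)=\frac9{58}\zeta(2)\,\tS(3)-\frac1{29}\tS(5).
\end{align*}

A member of a basis of $\cH(\ZZ_{(3)})$ is not divisible by $3$ in this module. For
$k_j=2m_j+3$ and $e\in\ZZ$, we therefore obtain from \eqref{eq:normalization} that
\begin{align*}
 3^e\,\SLs^\mot(k_1,\dots,k_r)\in\cH(\ZZ_{(3)})
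 \quad\Longleftrightarrow\quad
 e\geq\sum_{j=1}^r\bigl(m_j+1-v_3(m_j!)\bigr),
\end{align*}
where $v_3$ is the $3$-adic valuation. For the indices $(3,5)$ and $(3,3,5)$, the
smallest such powers are $27$ and $81$. This agrees with the coefficients
$-\frac{569}{135}$ of $\zeta(3,5)$ and $-\frac{15149}{810}$ of $\zeta(3,5,3)$ in the
evaluations found numerically in \cite[Section~5]{Bachmann}.

The elements \eqref{eq:basis} do not span $\cH(\ZZ_{(\ell)})$ over $\ZZ_{(\ell)}$ for
any prime $\ell\neq3$. For $\ell=2$, this follows from
$\zeta^\mot(3)=\frac14\tS^\mot(3)$. For $\ell=2m+1\geq5$, Euler's formula reads
\begin{align*}
 \zeta^\mot(2m)=\frac{24^m\,m!\,|\mathrm B_{2m}|}{2\,(2m)!}\cdot
 \frac{\zeta^\mot(2)^m}{m!},
\end{align*}
and $\ell$ divides the denominator of the Bernoulli number $\mathrm B_{2m}$ by the
theorem of von Staudt and Clausen.

For part~(i), we know of no such obstruction, and all the examples above lie in
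$\cZ_k(\ZZ)$. Lemma~\ref{lem:integral}~(iii) shows that every $\LS^\mot$ of weight
$k$ belongs to $\Lambda_k^\ell(\cH)$ for all primes $\ell$. So part~(i) would hold
over $\ZZ$ if Proposition~\ref{prop:lattice} held for all $\ell\geq5$. We have not
proved this.

\end{document}
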